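\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\alg}{{\normalfont\textsc{Alg}}}
\newcommand{\off}{{\normalfont\textsc{Offset}}}
\newcommand{\greedy}{{\normalfont\textsc{Greedy}}}
\newcommand{\reg}{\mathsf{Reg}}
\newcommand{\OPT}{\mathsf{OPT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Regret Minimization with Noisy Observations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision maker must choose one of $n$ items after seeing each item's value
corrupted by independent additive noise. The noise distributions are known,
while the values are arbitrary. Mahdian, Mao and Wang proved that a simple
rule, which subtracts an offset from each observation and takes the largest
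result, has worst-case regret within a factor of $57000$ of the optimum.

We give a short and elementary proof of their theorem, for the same rule and
in the same generality. It rests on one observation: if a value is drawn from
one tail of the noise distribution and the noise falls in the other tail, then
no algorithm can tell which is which. The proof also lowers the factor to $16$
in general, and from $24$ to the tight value $2$ in the binary case.
\end{abstract}

\section{Introduction}

When several options are measured with different kinds of error, the one with
the best measurement need not be a good choice. If there is no prior on the
true values, it is natural to judge a selection rule by its \emph{regret}, the
expected value it forgoes on the least favorable input. Mahdian, Mao and
Wang~\cite{MMW} studied this problem for additive noise with known
distributions. They found that trusting the largest observation can be
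arbitrarily far from optimal, but that a small correction repairs it. Subtract
from each observation an \emph{offset}, computed from that item's noise
distribution alone, and the regret is within a constant factor of the best
possible.

The rule is much simpler than its analysis. The proof in~\cite{MMW} has
thirteen lemmas. It solves a binary case, reduces to instances whose best item
is noiseless, and replaces the regret by a constrained maximization problem.
It then uses the optimality of the maximizer to locate intervals that carry
enough noise mass, and estimates the densities of convolutions with uniform
distributions.

Most of this work serves to make the observations in two instances overlap. We
build the instances out of the noise distributions themselves, and the overlap
is then a consequence of the commutativity of addition. This gives a single
inequality, and the theorem follows by applying it twice. No earlier result is
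used.

\paragraph{Organization.} Section~\ref{sec:related} discusses earlier work,
Section~\ref{sec:model} fixes the notation, and Section~\ref{sec:results}
states the results. The key inequality and the binary case are in
Section~\ref{sec:binary}, and the proof for $n$ items is finished in
Section~\ref{sec:general}. Section~\ref{sec:lower} checks that the binary
bound is tight, and Section~\ref{sec:conclusions} lists open questions.

\section{Related Work}
\label{sec:related}

The model, the algorithm and the constant-approximation theorem are due to
Mahdian, Mao and Wang~\cite{MMW}, whose proof is the only earlier one we know
of. We keep two of their ideas. One is to compare a ``typical'' instance with
``atypical'' ones in which a single item is raised. The other is to split the
blame for a mistake between the best item and its strongest competitor, whose
identity is independent of the best item's noise. What is new is the choice of
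values in these instances, and the inequality it yields.

The remaining ingredients are classical. Lower bounds from indistinguishable
hypotheses go back to Le Cam; see~\cite[Chapter~2]{Tsybakov}. That a
convolution does not reveal which factor is the signal is a familiar obstacle
in deconvolution with unknown noise. Bounding a maximum by a threshold plus a
sum of excesses is a device of Lai and Robbins~\cite{LR}, also standard in
prophet inequalities~\cite{SC}.

Among related selection problems, Azizzadenesheli et al.~\cite{ADMPZ} consider
noisy observations of rewards that are random rather than adversarial.
Joo~\cite{Joo} studies exact minimax-regret rules for location families with
continuous positive densities, with an emphasis on Gaussian noise.

\section{Model}
\label{sec:model}

The items are $N=\{1,\dots,n\}$, where $n\ge2$. An adversary fixes values
$\mathbf v\in\mathbb R^n$, and then noises $a_i\sim A_i$ are drawn
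independently. An algorithm, possibly randomized, knows $A_1,\dots,A_n$,
observes $s_i:=v_i+a_i$ for every $i$, and picks one item. The \emph{loss} of
picking $i$ is $\max_j v_j-v_i\ge0$. We write $\reg(\alg)$ for the supremum
over $\mathbf v$ of the expected loss of $\alg$, and
\[
\OPT:=\inf_{\alg}\reg(\alg).
\]
As in~\cite{MMW}, we assume that $z\cdot\Pr[|a_i|\ge z]$ is bounded over
$z\ge0$. We need this only so that the offsets are well defined. The
distributions may have atoms and need not have a mean.

Given offsets $t_1,\dots,t_n$, the algorithm $\off_t$ picks an item with the
highest \emph{score} $s_i-t_i$, breaking ties in any way. $\greedy$ is the
case in which all offsets are $0$.

\paragraph{Binary case.} Following~\cite{MMW}, this term refers to the case in
which $n=2$ and both the value and the noise of item $2$ are $0$.

\section{Our Results}
\label{sec:results}

Let $\theta_i=\theta(A_i)$ be the offsets of~\cite{MMW}, which we recall in
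Section~\ref{subsec:theta}. The first statement is the main theorem of that
paper, with $16$ in place of $57000$.

\begin{theorem}
\label{thm:main}
For every $n$ and all noise distributions $A_1,\dots,A_n$,
\[
\reg(\off_\theta)\le16\cdot\OPT.
\]
\end{theorem}

On the way we determine the exact approximation factor in the binary case.

\begin{theorem}
\label{thm:binary}
In the binary case, $\reg(\off_\theta)\le2\cdot\OPT$, and the factor $2$
cannot be lowered.
\end{theorem}

The argument covers two other choices of offsets. Part~(i) below addresses the
request in~\cite{MMW} for a simpler and sharper treatment of symmetric noise.

\begin{corollary}
\label{cor:other}
\textup{(i)} If every $A_i$ is symmetric about $0$, then
$\reg(\greedy)\le12\cdot\OPT$.

\noindent\textup{(ii)} If $m_i$ is a median of $A_i$ for every $i$, then
$\reg(\off_m)\le16\cdot\OPT$.
\end{corollary}

\paragraph{Technical Highlight.} Let $L$ and $H$ be independent samples from a
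lower and an upper tail of an item's noise distribution, and let $c$ lie
between the two tails. A bad item with value $L-c$ and lucky noise $H$ is
observed as $L+H-c$. So is a good item with value $H-c$ and unlucky noise $L$.
When the tails are far apart and the lower one is likely, an algorithm with
small regret must usually accept the good item, so it also accepts the bad
one. These mistakes add up over the items, which bounds all the upper tails
together in terms of $\OPT$.

\section{The Binary Setting}
\label{sec:binary}

The two lemmas of this section hold for any $n\ge2$, and both are used again
in the general case. Our upper bounds are trivial if $\OPT=\infty$. Otherwise,
\emph{we fix a real $\rho>\OPT$ and an algorithm $\alg$ with
$\reg(\alg)\le\rho$}. It suffices to prove each bound with $\rho$ in place of
$\OPT$. By averaging, the expected loss of $\alg$ is at most $\rho$ also when
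the values are random and independent of the noises.

\subsection{Choice of \texorpdfstring{$\theta$}{theta}}
\label{subsec:theta}

The offset of~\cite{MMW} is $\theta_i\in\argmin_{t\in\mathbb R}r_i(t)$, where
\[
r_i(t):=\sup_{z>0}\ z\cdot\max\big(\Pr[a_i\le t-z],\ \Pr[a_i\ge t+z]\big).
\]
Equivalently, $r_i(t)$ is the supremum over $x,y\in\mathbb R$ of the affine
functions $(t-x)\Pr[a_i\le x]$ and $(y-t)\Pr[a_i\ge y]$. Their slopes lie in
$[-1,1]$ and take both signs, and $r_i(0)$ is finite. So $r_i$ is finite and
convex, and tends to infinity in both directions. Hence a minimizer exists. If
there are several, any one may be used.

\subsection{Exchanging Value and Noise}

\begin{lemma}
\label{lem:exchange}
Let $I$ be a proper subset of $N$. For each $i\in I$, let $x_i<y_i$, and put
$\ell_i:=\Pr[a_i\le x_i]$ and $h_i:=\Pr[a_i\ge y_i]$. If every $\ell_i$ is
positive, then
\[
\sum_{i\in I}h_i\cdot\Big(y_i-x_i-\frac{2\rho}{\ell_i}\Big)\le2\rho.
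\]
\end{lemma}

\begin{proof}
We may remove from $I$ the items with $h_i=0$. For $i\in I$, let
$c_i:=(x_i+y_i)/2$ and $d_i:=(y_i-x_i)/2$. Draw $L_i$ from $A_i$ conditioned
on $(-\infty,x_i]$, and $H_i$ from $A_i$ conditioned on $[y_i,\infty)$. All
these draws are independent of each other and of the noises. Consider the
following random instances.
\begin{itemize}
\item The \emph{typical instance} has $v_j=L_j-c_j\le-d_j$ for $j\in I$, and
$v_j=0$ for $j\notin I$.
\item For $i\in I$, \emph{instance $i$} is the same, except that
$v_i=H_i-c_i\ge d_i$.
\end{itemize}
Compare the typical instance conditioned on $a_i\ge y_i$ with instance $i$
conditioned on $a_i\le x_i$. In both, $s_i$ is distributed as $L_i+H_i-c_i$.
The other observations are independent of $s_i$ and have the same joint
distribution in both. So $\alg$ picks item $i$ with the same conditional
probability $q_i$ in the two cases.

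In the typical instance the best value is $0$, because $I\ne N$. Picking
$i\in I$ thus loses at least $d_i$, and this happens with probability at least
$h_iq_i$. In instance $i$, picking any item other than $i$ loses at least
$d_i$, and this happens with probability at least $\ell_i(1-q_i)$. Therefore
\[
\sum_{i\in I}h_iq_id_i\le\rho
\qquad\text{and}\qquad
\ell_i(1-q_i)d_i\le\rho\quad\text{for each }i\in I.
\]
The second inequality says that $q_id_i\ge d_i-\rho/\ell_i$. Substitute this
into the first and multiply by $2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:binary}}

The first application of Lemma~\ref{lem:exchange} is to a single item.

\begin{lemma}
\label{lem:single}
For every item $i$, we have $r_i(\theta_i)\le2\rho$.
\end{lemma}

\begin{proof}
Whenever both probabilities are positive,
\begin{equation}
\label{eq:separate}
y-\frac{2\rho}{\Pr[a_i\ge y]}\ \le\ x+\frac{2\rho}{\Pr[a_i\le x]}.
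\end{equation}
For $x<y$ this is Lemma~\ref{lem:exchange} with $I=\{i\}$, and for $x\ge y$ it
is trivial. Hence some real $t$ lies between the supremum of the left side
over $y$ and the infimum of the right side over $x$. For this $t$ we have
$(y-t)\Pr[a_i\ge y]\le2\rho$ and $(t-x)\Pr[a_i\le x]\le2\rho$ for all
$x,y\in\mathbb R$. So $r_i(\theta_i)\le r_i(t)\le2\rho$.
\end{proof}

In the binary case $r_2(t)=|t|$, so $\theta_2=0$. Let $z:=|v_1|$. A mistake of
$\off_\theta$ loses $z$. It requires $a_1\le\theta_1-z$ if $v_1>0$, and
$a_1\ge\theta_1+z$ if $v_1<0$. Thus
$\reg(\off_\theta)\le r_1(\theta_1)\le2\rho$. (The instances used for
$I=\{1\}$ have $v_2=0$, as the binary case requires.) Tightness is shown in
Section~\ref{sec:lower}.

\section{The General Case}
\label{sec:general}

\subsection{Bounding the Regret}

The second application of Lemma~\ref{lem:exchange} is to all items but the
best one. We state it for general offsets, so that it also gives
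Corollary~\ref{cor:other}.

\begin{lemma}
\label{lem:regret}
Suppose that offsets $t_1,\dots,t_n$ and a number $w\ge0$ satisfy, for every
item $i$,
\[
\textup{(a)}\ \ z\cdot\Pr[a_i\le t_i-z]\le2\rho\ \text{ for all }z\ge0,
\qquad\qquad
\textup{(b)}\ \ \Pr[a_i\le t_i+w]\ge\tfrac12.
\]
Then $\reg(\off_t)\le w+12\rho$.
\end{lemma}

\begin{proof}
Fix $\mathbf v$, and name the items so that $v_1$ is the highest value. For
$i\ge2$, put
\[
z_i:=\tfrac12\max(v_1-v_i-w-4\rho,\ 0),\qquad
x_i:=t_i+w,\qquad
y_i:=x_i+4\rho+z_i.
\]
Apply Lemma~\ref{lem:exchange} with $I=\{2,\dots,n\}$. Since
$2\rho/\ell_i\le4\rho$ by~(b), we obtain
\begin{equation}
\label{eq:tails}
\sum_{i=2}^n z_i\cdot\Pr[a_i\ge y_i]\le2\rho.
\end{equation}

Let $J$ be the item with the highest score among $2,\dots,n$, where ties go to
the lowest value and then to the lowest index. The loss of $\off_t$ is at most
$v_1-v_J\le w+4\rho+2z_J$. It can exceed $w+4\rho$ only if $z_J>0$ and $J$
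scores at least as high as item $1$. In that case
\[
(a_J-t_J)+(t_1-a_1)\ \ge\ v_1-v_J\ =\ (y_J-t_J)+z_J,
\]
so $a_J\ge y_J$ or $a_1\le t_1-z_J$. Hence, for every outcome of the noises,
\[
\text{loss}\ \le\ w+4\rho
+2\sum_{i=2}^n z_i\cdot\mathbf 1[a_i\ge y_i]
+2z_J\cdot\mathbf 1[a_1\le t_1-z_J].
\]
Each of the last two terms has expectation at most $4\rho$. For the first this
is~\eqref{eq:tails}. For the second, condition on $J$, which is independent of
$a_1$, and use~(a).
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t_i=\theta_i$ and $w=4\rho$. Lemma~\ref{lem:single} gives~(a). It also
gives $4\rho\cdot\Pr[a_i\ge\theta_i+4\rho]\le2\rho$, which implies~(b). By
Lemma~\ref{lem:regret}, $\reg(\off_\theta)\le16\rho$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:other}]
(i) Each $r_i$ is even and convex, so we may take $\theta_i=0$. With $t_i=0$
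and $w=0$, condition~(a) holds by Lemma~\ref{lem:single}, and~(b) holds by
symmetry. Lemma~\ref{lem:regret} gives the bound $12\rho$.

(ii) Take $t_i=m_i-4\rho$ and $w=4\rho$, so that~(b) holds. Setting $y=m_i$
in~\eqref{eq:separate} gives $(t_i-x)\Pr[a_i\le x]\le2\rho$ for all $x$, and
hence~(a). Lemma~\ref{lem:regret} gives the bound $16\rho$ for $\off_t$. This
is the same algorithm as $\off_m$, since the offsets differ by a common shift.
\end{proof}

\section{A Lower Bound Example}
\label{sec:lower}

Tightness in Theorem~\ref{thm:binary} comes from an example in~\cite{MMW},
which we verify for completeness. Let $a_1$ be uniform on $\{-1,1\}$. Then
$r_1(t)\ge(1+|t|)/2$, with equality at $t=0$, so $\theta_1=0$. For $0<v_1<1$,
the expected loss of $\off_\theta$ is $v_1/2$. Hence
$\reg(\off_\theta)\ge1/2$.

Now pick item $1$ with probability $(1+s_1)/2$, truncated to $[0,1]$. With
$z=|v_1|$, this rule has expected loss
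$\frac z2\max(1-\frac z2,0)\le\frac14$. So $\OPT\le1/4$, and
$\reg(\off_\theta)\ge2\cdot\OPT$.

\section{Conclusions}
\label{sec:conclusions}

The near-optimality of the offset algorithm follows from one inequality,
obtained by letting a value and a noise trade places. We end with two
questions, both of which continue questions asked in~\cite{MMW}.

\begin{itemize}
\item For general $n$, the approximation factor of $\off_\theta$ lies between
$2$ and $16$. What is its exact value?
\item Can exchanging values and noises give useful lower bounds when the
algorithm selects a set of items, such as a path in a graph?
\end{itemize}

\begin{thebibliography}{MMW22}

\bibitem[ADM$^+$23]{ADMPZ}
Kamyar Azizzadenesheli, Trung Dang, Aranyak Mehta, Alexandros Psomas, and Qian
Zhang.
\newblock Reward selection with noisy observations.
\newblock arXiv:2307.05953, 2023.

\bibitem[Joo25]{Joo}
Joonhwi Joo.
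\newblock Selecting the best arm in one-shot multi-arm RCTs: The asymptotic
minimax-regret decision framework for the best-population selection problem.
\newblock arXiv:2509.03796, 2025.

\bibitem[LR76]{LR}
Tze Leung Lai and Herbert Robbins.
\newblock Maximally dependent random variables.
\newblock \emph{Proceedings of the National Academy of Sciences},
73(2):286--288, 1976.

\bibitem[MMW22]{MMW}
Mohammad Mahdian, Jieming Mao, and Kangning Wang.
\newblock Regret minimization with noisy observations.
\newblock arXiv:2207.09435, 2022.

\bibitem[SC84]{SC}
Ester Samuel-Cahn.
\newblock Comparison of threshold stop rules and maximum for independent
nonnegative random variables.
\newblock \emph{The Annals of Probability}, 12(4):1213--1216, 1984.

\bibitem[Tsy09]{Tsybakov}
Alexandre B. Tsybakov.
\newblock \emph{Introduction to Nonparametric Estimation}.
\newblock Springer, 2009.

\end{thebibliography}

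\end{document}
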